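\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Global solutions of the Wheeler-Feynman equations.\\ Rigid charges and the two-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We study the equations of Wheeler-Feynman electrodynamics, in which every charge is driven by the half sum of the retarded and the advanced fields of the other charges. For rigid extended charges in three dimensions, solutions with general data have so far been constructed only on bounded time intervals, with a prescribed motion outside. We prove that, for any number of such charges and arbitrary positions and momenta at time zero, there is a solution on the whole time axis whose speeds stay bounded away from the speed of light. No smallness, symmetry or sign condition is needed. The equations are treated as a mean-field system which depends on the law of the whole path. Its solvability rests on an estimate of the fields which is uniform in this law, and the bound on the speeds follows from a logarithmic estimate of the interaction energy. For point charges and a sufficiently large speed of light we obtain global solutions for any number of like charges, and for two arbitrary charges with nonzero angular momentum. In particular, the data of every Kepler ellipse give rise to a motion which neither collapses nor escapes, and this motion is unique in a natural class.

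\section{Introduction}

The description of charged particles without an independent electromagnetic field goes back to Schwarzschild, Tetrode and Fokker \cite{F}, and it was developed into a theory of radiation by Wheeler and Feynman \cite{WF}. In this theory a charge does not act on itself, and it acts on the other charges through the half sum of its retarded and its advanced Li\'enard-Wiechert fields. So the infinite self-energy of a point charge never appears. On the other hand, the force at time $t$ depends on the past and on the future of the motion, at instants which depend on the solution and can be arbitrarily far from $t$. It is a long-standing question whether given positions and momenta at time zero, the so-called Newtonian data, belong to any solution at all.

Three groups of results are known. The first consists of explicit solutions, namely the circular orbits of Schild \cite{Sch}. The second concerns two repelling point charges on a straight line, where the accelerations drop out of the fields. Driver \cite{Dr} proved existence and uniqueness for symmetric motions at large separation. Bauer \cite{B} and Bauer, Deckert, D\"urr and Hinrichs \cite{BDDH} treated asymptotic data, and Deckert and Hinrichs \cite{DH} initial data. The third is the work of Bauer, Deckert and D\"urr \cite{BDD} on rigid extended charges in three dimensions, which is the closest to ours. By applying Schauder's theorem to the initial fields they constructed \emph{conditional} solutions. These solve the equations on a bounded interval $[-T,T]$, and their continuation outside is prescribed. The existence on the whole time axis was left open there. Let us also mention the persistence theory of Yang, Gimeno and de la Llave \cite{YGL} for nondegenerate periodic orbits, and the small solutions of the Vlasov-Maxwell system without incoming radiation obtained by Calogero \cite{Ca}.

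Equations whose coefficients depend on the future also occur in mean-field theory. Buckdahn, Li, Li and Xing \cite{BLLX} solved forward-backward stochastic differential equations which are coupled through the law of the whole solution path. They freeze this law, prove an estimate which does not depend on it (a bound for the martingale integrand, obtained by Malliavin calculus), and apply Schauder's theorem on a compact convex set of path laws. Only continuity in the law is used, and so the anticipation is no obstacle. We carry this idea over to electrodynamics. Our main task is to find the estimate which does not depend on the frozen law.

More precisely, for masses $m_i$ and charge densities $\varrho_i$, $1\le i\le N$, we consider the system
\begin{equation}\label{WF}
\left\{\begin{aligned}
\dot q_i(t)&=\frac{p_i(t)}{\sqrt{m_i^2+|p_i(t)|^2}},\\
\dot p_i(t)&=\frac12\sum_{j\ne i}\sum_{\pm}\int_{\R^3}\varrho_i(x-q_i(t))\Big(\bE^\pm_{\varrho_j}[q_j]+\dot q_i(t)\times\bB^\pm_{\varrho_j}[q_j]\Big)(t,x)\,dx,\quad t\in\R,\\
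q_i(0)&=q_i^0,\quad p_i(0)=p_i^0,
\end{aligned}\right.
\end{equation}
where $\bE^\pm_\varrho[q]$, $\bB^\pm_\varrho[q]$ are the advanced ($+$) and the retarded ($-$) fields of the density $\varrho$ moving along $q$. Our results are the following.

First, the fields are bounded by one constant for \emph{all} paths which do not exceed the speed of light, and they are continuous in the path (Proposition \ref{P1}). This yields global solutions of a mean-field system which contains \eqref{WF}, its purely retarded analogue and their Vlasov versions (Theorem \ref{T1}).

Second, the speeds of these solutions might still tend to the speed of light as $|t|\to\infty$. We show that the interaction energy, which has no sign, grows at most like the logarithm of the largest Lorentz factor of the motion, while the kinetic energy grows linearly. This gives our main result: \emph{for all Newtonian data, system \eqref{WF} has a smooth solution on $\R$ with bounded momenta} (Theorem \ref{T2}).

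Third, for point charges there is no uniform bound of the fields. We enforce one by a cut-off, solve the modified system on the whole time axis, and remove the cut-off with the help of the conservation laws. For a sufficiently large speed of light this gives global solutions in three dimensions, for $N$ like charges and for two charges with nonzero angular momentum (Theorem \ref{T3}). The bound motions are determined by their Newtonian data (Theorem \ref{T4}). To our knowledge, no global existence theorem for an open set of Newtonian data was available in three dimensions. We do not treat point charges with strongly relativistic data, and we make no claim of uniqueness for \eqref{WF}.

The paper is arranged in the following way. Section 2 contains the notations and the estimates of the wave kernel. In Section 3 we prove the uniform bound of the fields and solve the mean-field system. Section 4 studies the energy and proves the main result. Section 5 deals with point charges.

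\section{Preliminaries}

We use Gaussian units in which the speed of light is $1$. By $\cC$ we denote the set of all paths $q:\R\to\R^3$ with Lipschitz constant at most $1$, endowed with the locally uniform convergence. It is a Polish space, and by the Arzel\`a-Ascoli theorem the sets $\{q\in\cC:|q(0)|\le L\}$ are compact. A path is called \emph{strictly time-like} if its Lipschitz constant is less than $1$. We use the Schauder-Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.

Let $\varrho\in C_c^\infty(\R^3)$ be supported in $\{|y|\le R\}$, $R\ge1$. We put
\begin{equation}\label{k}
k(\tau,y)=k_\varrho(\tau,y):=\tau\int_{S^2}\varrho(y-\tau\omega)\,d\omega,\quad \tau\ge0,\ y\in\R^3.
\end{equation}
This is the convolution of $\varrho$ with the kernel $\delta(\tau-|y|)/|y|$ of the wave equation. It is smooth, and it is supported in $\{|\tau-|y||\le R\}$. For a strictly time-like path $q$, the advanced and the retarded potentials of the charge density $\varrho(x-q(t))$ and the current $\varrho(x-q(t))\dot q(t)$ are
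\[
(\phi^\pm,\bA^\pm)(t,x)=\int_{\{\pm(s-t)>0\}}k(|s-t|,x-q(s))\,(1,\dot q(s))\,ds.
\]
The integrand vanishes for large $|s|$, and these potentials are the convolutions of $\varrho$ with the Li\'enard-Wiechert potentials. Let us write $y(\tau):=x-q(t\pm\tau)$, so that $y'(\tau)=\mp\dot q(t\pm\tau)$. As $k(0,\cdot)=0$, the fields $-\nabla\phi^\pm-\partial_t\bA^\pm$ and $\nabla\times\bA^\pm$ are
\begin{equation}\label{fields}
\begin{aligned}
\bE^\pm_\varrho[q](t,x)&=-\int_0^\infty\big(\nabla k(\tau,y(\tau))+\partial_\tau k(\tau,y(\tau))\,y'(\tau)\big)\,d\tau,\\
\bB^\pm_\varrho[q](t,x)&=\mp\int_0^\infty\nabla k(\tau,y(\tau))\times y'(\tau)\,d\tau.
\end{aligned}
\end{equation}
They solve Maxwell's equations with the above sources. Our only assumption on \eqref{WF} is the following one.
\begin{itemize}
\item[\bf (H1)] For $1\le i\le N$, we have $m_i>0$ and $\varrho_i\in C_c^\infty(\R^3;\R)$.
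\end{itemize}
We put $\varrho_{ij}(y):=\int\varrho_i(x)\varrho_j(x+y)\,dx$, and we fix $R\ge1$ such that all $\varrho_{ij}$ are supported in $\{|y|\le R\}$. Then $\varrho_{ji}(y)=\varrho_{ij}(-y)$, and by Fubini's theorem
\begin{equation}\label{smear}
\int\varrho_i(x'-x)\,\bE^\pm_{\varrho_j}[q](t,x')\,dx'=\bE^\pm_{\varrho_{ij}}[q](t,x).
\end{equation}
The same holds for $\bB^\pm$.

Let $n(y):=y/|y|$ for $y\neq0$, and let $n(0)$ be a fixed unit vector. For every Lipschitz curve $y(\cdot)$ we have $|y|'=n(y)\cdot y'$ a.e., since both sides vanish a.e.\ on $\{y=0\}$.

\begin{lemma}\label{Lk}
There is a constant $C$, depending only on $\varrho$, such that
\[
|k|+|\nabla k|+|\partial_\tau k|\le\frac{C}{1+\tau},\qquad |\nabla k+n(y)\,\partial_\tau k|\le\frac{C}{(1+\tau)^2}.
\]
\end{lemma}

\begin{proof}
The set $\Sigma=\{\omega\in S^2:|y-\tau\omega|\le R\}$ has diameter at most $2R/\tau$, and hence area at most $C(1+\tau)^{-2}$. Omitting the argument $y-\tau\omega$, we have
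\[
\nabla k=\tau\int_{S^2}\nabla\varrho\,d\omega,\qquad \partial_\tau k=\int_{S^2}\varrho\,d\omega-\tau\int_{S^2}\omega\cdot\nabla\varrho\,d\omega,
\]
which gives the first estimate. The spherical gradient of $f(\omega)=\varrho(y-\tau\omega)$ is $-\tau(\nabla\varrho-\omega(\omega\cdot\nabla\varrho))$, and $\int_{S^2}\nabla_{S^2}f\,d\omega=2\int_{S^2}\omega f\,d\omega$. Therefore, with $n=n(y)$,
\[
\nabla k+n\,\partial_\tau k=\int_\Sigma(n-2\omega)\varrho\,d\omega+\int_\Sigma\tau(\omega-n)(\omega\cdot\nabla\varrho)\,d\omega.
\]
On $\Sigma$ we have $\tau|\omega-n|\le|\tau\omega-y|+||y|-\tau|\le2R$. The second estimate follows.
\end{proof}

We close this section with two elementary facts. If $e$ is a unit vector and $|v|,|v'|\le1$, then
\begin{equation}\label{null}
|v-e|^2\le2(1-e\cdot v),\qquad 0\le 1-v\cdot v'\le2(1-e\cdot v)+2(1-e\cdot v').
\end{equation}
The last inequality follows from the first one and the identity $1-v\cdot v'=(1-e\cdot v)+(1-e\cdot v')-(e-v)\cdot(e-v')$. Moreover, for every monotone Lipschitz function $u$ on an interval,
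\begin{equation}\label{shell}
\int\mathbf{1}_{\{|u|\le R\}}\,|u'|\le2R.
\end{equation}
Inequalities like \eqref{null} and changes of variables along light cones are familiar tools for the Vlasov-Maxwell system; see Glassey and Strauss \cite{GS} and Pallard \cite{P}.

\section{Mean-field Wheeler-Feynman equations: Existence}

A path which approaches the speed of light can stay close to a light cone forever, and then the potentials may diverge logarithmically. The fields do not, because the velocity of such a path has to be almost parallel to the light ray.

\begin{proposition}\label{P1}
Let $\varrho\in C_c^\infty(\R^3)$. The integrals \eqref{fields} converge absolutely for all $q\in\cC$, and
\begin{equation}\label{unif}
|\bE^\pm_\varrho[q](t,x)|+|\bB^\pm_\varrho[q](t,x)|\le C,\quad (q,t,x)\in\cC\times\R\times\R^3,
\end{equation}
where $C$ depends only on $\varrho$. The fields are jointly continuous in $(q,t,x)$. The same statements hold for all their derivatives with respect to $x$.
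\end{proposition}

\begin{proof}
Put $n=n(y(\tau))$ and $u(\tau):=\tau-|y(\tau)|$. Then $u'=1-n\cdot y'\ge0$ a.e., and $|y'-n|^2\le2u'$ by \eqref{null}. We write
\[
\nabla k+\partial_\tau k\,y'=(\nabla k+n\partial_\tau k)+\partial_\tau k\,(y'-n),\qquad
\nabla k\times y'=(\nabla k+n\partial_\tau k)\times y'-\partial_\tau k\;n\times(y'-n).
\]
By Lemma \ref{Lk} both integrands in \eqref{fields} are bounded by
\[
\Lambda(\tau):=\frac{C}{(1+\tau)^2}+\frac{C}{1+\tau}\,\mathbf{1}_{\{|u(\tau)|\le R\}}\sqrt{u'(\tau)}.
\]
The Cauchy-Schwarz inequality and \eqref{shell} yield
\begin{equation}\label{tail}
\int_S^\infty\Lambda(\tau)\,d\tau\le\frac{C}{1+S}+\frac{C\sqrt{2R}}{\sqrt{1+S}},\quad S\ge0.
\end{equation}
For $S=0$ this is \eqref{unif}.

Let $(q^\ell,t_\ell,x_\ell)\to(q,t,x)$. The associated curves $y_\ell$ converge to $y$ uniformly on $[0,S]$. As $|y_\ell'|\le1$, also $y_\ell'\to y'$ weakly$^*$ in $L^\infty(0,S)$. The integrands are affine in $y'$, with coefficients which converge uniformly. So the integrals over $[0,S]$ converge, and since \eqref{tail} is uniform in $(q,t,x)$, the continuity follows. Finally, differentiating the integrands with respect to $x$ amounts to replacing $\varrho$ by one of its derivatives, and \eqref{tail} justifies the differentiation under the integral.
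\end{proof}

\begin{remark}\label{R1}
Every $q\in\cC$ is the limit of the strictly time-like paths $(1-1/\ell)q$. Hence \eqref{fields} is the only continuous extension of the usual fields to $\cC$. By bounded convergence, the extended fields satisfy \eqref{smear}, and they solve Maxwell's equations in the sense of distributions.
\end{remark}

Let now $\lambda_{ij}^\pm$ be real numbers and $\nu_1,\dots,\nu_N$ probability measures on $\R^3\times\R^3$. With a view to Section 4 we allow a general relation between momentum and velocity:
\begin{itemize}
\item[\bf (H2)] The maps $v_i:\R^3\to\R^3$ are Lipschitz, and $|v_i|\le1$.
\end{itemize}
For an $N$-tuple $\mu=(\mu_1,\dots,\mu_N)$ of probability measures on $\cC$ we put
\[
(\bE_i^\mu,\bB_i^\mu)(t,x):=\sum_{j=1}^N\sum_\pm\lambda_{ij}^\pm\int_\cC\big(\bE^\pm_{\varrho_{ij}}[q],\bB^\pm_{\varrho_{ij}}[q]\big)(t,x)\,\mu_j(dq).
\]
We consider the following mean-field system, in which $\mathcal{L}(q_i)$ denotes the law of the whole path $q_i$, and $(q_i^0,p_i^0)$ is a given random variable with law $\nu_i$:
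\begin{equation}\label{MF}
\left\{\begin{aligned}
&\dot q_i=v_i(p_i),\quad \dot p_i=\bE_i^\mu(t,q_i)+v_i(p_i)\times\bB_i^\mu(t,q_i),\quad t\in\R,\\
&(q_i,p_i)(0)=(q_i^0,p_i^0),\quad \mu=(\mathcal{L}(q_1),\dots,\mathcal{L}(q_N)).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{T1}
Under {\rm(H1)} and {\rm(H2)}, system \eqref{MF} has a solution in which $(q_i,p_i)$ is a deterministic function of $(q_i^0,p_i^0)$. It satisfies $|\dot p_i|\le C$, where $C$ depends only on the $\varrho_i$ and the $\lambda^\pm_{ij}$.
\end{theorem}

\begin{proof}
{\bf Step 1}. The set of laws.

Let $\cK$ be the set of all $N$-tuples $\mu$ such that, for every $i$, the law of $q(0)$ under $\mu_i$ is that of $q_i^0$. This set is nonempty, convex and weakly closed. It is tight, since the sets $\{|q(0)|\le L\}$ are compact. By Prokhorov's theorem $\cK$ is a compact metrizable subset of the locally convex space of $N$-tuples of finite signed measures on $\cC$ with the weak topology.

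\smallskip\noindent{\bf Step 2}. The equation with a frozen law.

Let $\mu\in\cK$. By Proposition \ref{P1} the fields $\bE_i^\mu,\bB_i^\mu$ are continuous, bounded and Lipschitz in $x$, with constants which do not depend on $\mu$. So the first line of \eqref{MF} has, for every initial value, a unique solution $(q_i^\mu,p_i^\mu)$ on $\R$. It depends continuously on the initial value, $|\dot p_i^\mu|\le C$, and $q_i^\mu\in\cC$. Thus $\cT(\mu):=(\mathcal{L}(q_i^\mu))_{1\le i\le N}$ defines a map $\cT:\cK\to\cK$.

\smallskip\noindent{\bf Step 3}. $\cT$ is continuous.

Let $\mu^\ell\to\mu$ in $\cK$. For fixed $(t,x)$ the fields are bounded continuous functions of the path. Hence $(\bE_i^{\mu^\ell},\bB_i^{\mu^\ell})\to(\bE_i^\mu,\bB_i^\mu)$ pointwise and boundedly. For every initial value and every $T>0$, Gronwall's inequality gives
\[
\sup_{|t|\le T}|q_i^{\mu^\ell}(t)-q_i^\mu(t)|\le C_T\int_{-T}^T\big(|\bE_i^{\mu^\ell}-\bE_i^\mu|+|\bB_i^{\mu^\ell}-\bB_i^\mu|\big)(t,q_i^\mu(t))\,dt\to0.
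\]
Consequently, $\cT(\mu^\ell)\to\cT(\mu)$. By the Schauder-Tychonoff theorem $\cT$ has a fixed point $\mu$, and $(q_i^\mu,p_i^\mu)_{1\le i\le N}$ solves \eqref{MF}.
\end{proof}

\begin{example}\label{Ex}
Let $v_i(p)=p/\sqrt{m_i^2+|p|^2}$.

{\rm i)} If the $\nu_i$ are Dirac measures, then so are the $\mu_i$. For $\lambda_{ij}^\pm=\frac12\mathbf{1}_{\{i\ne j\}}$ we obtain, by \eqref{smear}, a solution of \eqref{WF}. For $\lambda_{ij}^-=\mathbf{1}_{\{i\ne j\}}$ and $\lambda_{ij}^+=0$ we obtain a solution of the retarded equations of Synge \cite{Sy} for rigid charges, on the whole time axis and without a prescribed history.

{\rm ii)} For general $\nu_i$ the laws of $(q_i(t),p_i(t))$ solve the relativistic Vlasov-Maxwell system for $N$ species of rigid charges. The choice $\lambda_{ij}^-=1$, $\lambda_{ij}^+=0$ gives purely retarded fields, and $\lambda^\pm_{ij}=\frac12$ time-symmetric ones. No moment of $\nu_i$ is required.

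In both cases the fields are understood as in Remark \ref{R1}, since Theorem \ref{T1} does not say that the paths are strictly time-like.
\end{example}

\section{The energy and the existence of strictly time-like solutions}

We now use the time symmetry of \eqref{WF}. Let $q_1,\dots,q_N$ be $C^1$ paths with $|\dot q_i|\le1-\delta$, for some $\delta\in(0,1]$. For $i\ne j$ we put $K_{ij}(\tau,y):=\frac12k_{\varrho_{ij}}(|\tau|,y)$. This kernel is Lipschitz, it is smooth for $\tau\ne0$, and $K_{ji}(-\tau,-y)=K_{ij}(\tau,y)$. We define
\begin{align*}
(\phi_{ij},\bA_{ij})(t,x)&:=\int_\R K_{ij}(t-s,x-q_j(s))\,(1,\dot q_j(s))\,ds,\\
w_{ij}(s,s')&:=(\partial_\tau K_{ij})(s-s',q_i(s)-q_j(s'))\,\big(1-\dot q_i(s)\cdot\dot q_j(s')\big),\\
U_{ij}(t)&:=\phi_{ij}(t,q_i(t)),\qquad I_{ij}(t):=\int_{-\infty}^t\int_t^\infty w_{ij}(s,s')\,ds'\,ds.
\end{align*}
The next estimate is uniform in the positions and does not involve the accelerations. Its logarithm is the one known from the field energy of a rigid charge in uniform motion (see Spohn \cite{Sp}).

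\begin{lemma}\label{Llog}
Under {\rm(H1)} the integral $I_{ij}(t)$ converges absolutely, and there is a constant $C_0$, depending only on $\varrho_1,\dots,\varrho_N$, such that
\[
\sum_{i\ne j}\big(|U_{ij}(t)|+|I_{ij}(t)|\big)\le C_0\Big(1+\log\frac1\delta\Big),\quad t\in\R.
\]
\end{lemma}

\begin{proof}
We fix $t,i,j$ and put $d:=|q_i(t)-q_j(t)|$ and $D:=d+R\ge1$. For $s\le t\le s'$ let
\[
\tau:=s'-s,\qquad y:=q_i(s)-q_j(s'),\qquad u(s,s'):=\tau-|y|.
\]
The kernel vanishes unless $|u|\le R$. As $||y|-d|\le(1-\delta)\tau$, the condition $|u|\le R$ implies $\delta\tau\le D$ and $d\le2\tau+R$. Thus it implies
\begin{equation}\label{range}
\tau\le\frac D\delta,\qquad 1+\tau\ge\frac D{2R}.
\end{equation}
Take $s=t$. By Lemma \ref{Lk} and \eqref{range}, the advanced part of $U_{ij}(t)$ is bounded by $C\int_{D/(2R)}^{2D/\delta}d\zeta/\zeta=C\log(4R/\delta)$. The retarded part is estimated in the same way, with $i$ and $j$ exchanged.

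We turn to $I_{ij}$. With $e:=-n(y)$ we have, almost everywhere,
\[
-\partial_su=1-e\cdot\dot q_i(s)\ge0,\qquad \partial_{s'}u=1-e\cdot\dot q_j(s')\ge0.
\]
Hence \eqref{null} and Lemma \ref{Lk} give
\[
|w_{ij}(s,s')|\le\frac{C}{1+\tau}\,\mathbf{1}_{\{|u|\le R\}}\big(|\partial_su|+|\partial_{s'}u|\big).
\]
Consider the term with $\partial_{s'}u$. On $\{|u|\le R\}$ it follows from \eqref{range} and $\tau\ge t-s$ that $t-s\le D/\delta$ and $1+\tau\ge(D+t-s)/(4R)$. We integrate first with respect to $s'$ and use \eqref{shell}. So this term contributes at most
\[
C\int_{t-D/\delta}^t\frac{ds}{D+t-s}=C\log\Big(1+\frac1\delta\Big).
\]
For the term with $\partial_su$ we use $\tau\ge s'-t$, integrate first with respect to $s$, and obtain the same bound.
\end{proof}

The following conservation law is the version for rigid charges of the classical one in \cite{F,WF}.

\begin{lemma}\label{Len}
Suppose {\rm(H1)} and {\rm(H2)}, with $v_i=\nabla H_i$ for some $H_i\in C^1(\R^3)$. Let $(q_i,p_i)_{1\le i\le N}$ be a deterministic solution of \eqref{MF} for $\lambda_{ij}^\pm=\frac12\mathbf{1}_{\{i\ne j\}}$, whose paths are strictly time-like. Then
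\[
\sum_iH_i(p_i(t))+\sum_{i\ne j}\big(U_{ij}(t)-I_{ij}(t)\big)
\]
does not depend on $t$.
\end{lemma}

\begin{proof}
Locally uniformly in $(t,x)$, the integrals defining $\phi_{ij}$ and $\bA_{ij}$ run over a bounded set. So these functions are $C^1$, and they can be differentiated under the integral. The magnetic force does no work, and hence
\[
\frac d{dt}H_i(p_i)=-\sum_{j\ne i}\dot q_i\cdot(\nabla\phi_{ij}+\partial_t\bA_{ij})(t,q_i)
=\sum_{j\ne i}\Big(-\frac d{dt}U_{ij}+(\partial_t\phi_{ij}-\dot q_i\cdot\partial_t\bA_{ij})(t,q_i)\Big).
\]
With $w:=\sum_{i\ne j}w_{ij}$ this means that
\begin{equation}\label{power}
\frac d{dt}\Big(\sum_iH_i(p_i)+\sum_{i\ne j}U_{ij}\Big)(t)=\int_\R w(t,s')\,ds'.
\end{equation}
The symmetry of the kernels gives $w_{ji}(s',s)=-w_{ij}(s,s')$, so that $w$ is antisymmetric. In particular, its integral over every square $[t_1,t_2]^2$ is zero. Consequently, for $I:=\sum_{i\ne j}I_{ij}$ and $t_1<t_2$,
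\[
I(t_2)-I(t_1)=\int_{t_1}^{t_2}\!\int_{t_2}^\infty w\,ds'ds-\int_{-\infty}^{t_1}\!\int_{t_1}^{t_2}w\,ds'ds=\int_{t_1}^{t_2}\!\int_\R w(s,s')\,ds'ds.
\]
A comparison with \eqref{power} completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{T2}
Suppose {\rm(H1)}. For all $(q_i^0,p_i^0)_{1\le i\le N}\in\R^{6N}$, the Wheeler-Feynman system \eqref{WF} has a strictly time-like $C^\infty$ solution on $\R$. Every strictly time-like solution satisfies
\[
\sup_{t\in\R}|p_i(t)|\le\Pi^*,\qquad \sup_{t\in\R}|\dot p_i(t)|\le C,\quad 1\le i\le N.
\]
Here $C$ depends only on the charge densities, and $\Pi^*$ only on the charge densities, the masses and $H^0:=\sum_i\sqrt{m_i^2+|p_i^0|^2}$.
\end{theorem}

\begin{proof}
Let $m:=\min_im_i$, and let $\Pi^*<\infty$ be the largest number $\Pi\ge0$ for which
\begin{equation}\label{Pi}
\frac\Pi2\le H^0+2C_0\Big(1+\log\Big(2+\frac{2\Pi^2}{m^2}\Big)\Big).
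\end{equation}

\noindent{\bf Step 1}. Truncation of the velocities.

We fix $M$ larger than $\Pi^*$, all $m_i$ and all $|p_i^0|$, and we put
\[
H_i(p):=\sqrt{m_i^2+|p|^2}\ \text{ for }|p|\le M,\qquad H_i(p):=\frac{m_i^2+M|p|}{\sqrt{m_i^2+M^2}}\ \text{ for }|p|\ge M.
\]
Then $H_i\in C^1$ and $H_i(p)\ge|p|/2$. The gradient $v_i(p):=\nabla H_i(p)$ is the relativistic velocity associated with the projection of $p$ onto the ball of radius $M$. So (H2) holds, and $\sup|v_i|<1$. Theorem \ref{T1}, with Dirac measures $\nu_i$ and $\lambda_{ij}^\pm=\frac12\mathbf{1}_{\{i\ne j\}}$, gives a deterministic solution for which $\delta:=1-\sup_{i,t}|\dot q_i(t)|>0$.

\smallskip\noindent{\bf Step 2}. The truncation is never active.

By Lemmas \ref{Llog} and \ref{Len},
\[
\tfrac12|p_i(t)|\le\sum_jH_j(p_j(t))\le H^0+2C_0\Big(1+\log\frac1\delta\Big),\quad t\in\R.
\]
In particular, $\Pi:=\sup_{i,t}|p_i(t)|$ is finite. On the other hand,
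\[
\delta\ge1-\frac{\Pi}{\sqrt{m^2+\Pi^2}}\ge\frac{m^2}{2(m^2+\Pi^2)}.
\]
Thus $\Pi$ satisfies \eqref{Pi}, and $\Pi\le\Pi^*<M$. Hence our solution solves \eqref{WF}. The same computation with the untruncated $H_i$ applies to every strictly time-like solution of \eqref{WF}. The bound for $\dot p_i$ follows from \eqref{unif}.

\smallskip\noindent{\bf Step 3}. Smoothness.

Suppose that all $q_j$ are of class $C^\ell$, which is true for $\ell=1$. Then the currents and their $x$-derivatives are $C^{\ell-1}$. All $x$-derivatives of the fields are continuous, and Maxwell's equations express the time derivatives of the fields through their $x$-derivatives and the currents. So the fields are $C^\ell$. Then $\dot p_i\in C^{\ell-1}$, and $q_i\in C^{\ell+1}$. We conclude by induction.
\end{proof}

\section{Point charges: Existence and uniqueness}

We fix masses $m_i>0$, numbers $e_i\in\R$, distinct points $x_i\in\R^3$ and vectors $w_i^0\in\R^3$, $1\le i\le N$, where $N\ge2$. For small $\eps>0$ we consider point charges $\eps e_i$ with the data
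\begin{equation}\label{data}
q_i(0)=x_i,\qquad \dot q_i(0)=\eps w_i^0.
\end{equation}
Up to a change of the unit of time, this is the problem with charges $e_i$, velocities $w_i^0$ and speed of light $1/\eps$. We put $\kappa_{ij}:=\eps^2e_ie_j$, $r_{ij}:=|q_i-q_j|$ and $r:=\min_{i\ne j}r_{ij}$. All paths in this section have speed at most $1/2$.

It is convenient to use the Minkowski product $\la(t,x),(t',x')\ra:=-tt'+x\cdot x'$. Let $z_i(t):=(t,q_i(t))$ and $\pi_i=(H_i,p_i):=m_i\dot z_i/\sqrt{1-|\dot q_i|^2}$. For $z=(t,x)$ with $x\ne q_j(t)$ let $s=\tau_j^\pm(z)$ be the unique solution of $s=t\pm|x-q_j(s)|$. We put
\begin{equation}\label{LW}
\cA_j^\pm(z):=\frac{\dot z_j(s)}{2\rho\,(1\pm n\cdot\dot q_j(s))},\qquad \rho:=|x-q_j(s)|,\quad n:=n(x-q_j(s)).
\end{equation}
This is one half of the Li\'enard-Wiechert potential of a unit charge. The Wheeler-Feynman equations for point charges are the Lorentz equations
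\begin{equation}\label{PWF}
\la\xi,\dot\pi_i\ra=\sum_{j\ne i}\sum_\pm\kappa_{ij}\Big(\la D\cA_j^\pm(z_i)\xi,\dot z_i\ra-\la D\cA_j^\pm(z_i)\dot z_i,\xi\ra\Big),\quad\xi\in\R^4.
\end{equation}
Both sides vanish for $\xi=\dot z_i$, so that the spatial components imply the temporal one.

We have $\frac23|x-q_j(t)|\le\rho\le2|x-q_j(t)|$ and $(\partial_t,\nabla)\tau_j^\pm=(1,\pm n)/(1\pm n\cdot\dot q_j(s))$. As \eqref{LW} depends on $t$ only through $s$, differentiation gives
\begin{equation}\label{Abound}
|\cA_j^\pm|\le\frac C\rho,\qquad |D\cA_j^\pm|\le C\Big(\frac1{\rho^2}+\frac{|\ddot q_j(s)|}\rho\Big),\qquad |\partial_t\cA_j^\pm|\le C\Big(\frac{|\dot q_j(s)|}{\rho^2}+\frac{|\ddot q_j(s)|}\rho\Big).
\end{equation}
Moreover, $D\cA_j^\pm$ is affine in $\ddot q_j(s)$. Let $\tau_{ij}^\pm(t):=\tau_j^\pm(z_i(t))$. Where $r>0$, we have
\begin{equation}\label{taudot}
\dot\tau_{ij}^\pm=\frac{1\pm n\cdot\dot q_i(t)}{1\pm n\cdot\dot q_j(\tau_{ij}^\pm)}\in\Big[\frac13,3\Big],
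\end{equation}
and \eqref{PWF} is equivalent to a system of the form
\begin{equation}\label{acc}
\ddot q_i(t)=\Gamma_i[q](t):=\eps^2\sum_{j\ne i}\sum_\pm\Big(b_{ij}^\pm+G_{ij}^\pm\,\ddot q_j(\tau_{ij}^\pm(t))\Big).
\end{equation}
Here the vectors $b_{ij}^\pm$ and the matrices $G_{ij}^\pm$ are smooth functions, independent of $\eps$, of
\begin{equation}\label{args}
\big(q_i(t)-q_j(\tau_{ij}^\pm(t)),\ \dot q_i(t),\ \dot q_j(\tau_{ij}^\pm(t))\big),
\end{equation}
and $|b_{ij}^\pm|\le C/r^2$, $|G_{ij}^\pm|\le C/r$.

We need the conservation laws which belong to the Poincar\'e group. They are due to Fokker \cite{F}, Wheeler and Feynman \cite{WF}, and Dettman and Schild \cite{DS}. We give a proof, because we apply them to paths which are known to solve the equations only on an interval. Let $\xi(z)=\xi_0+\Omega z$, where $\Omega$ is antisymmetric with respect to $\la\cdot,\cdot\ra$. For $i\ne j$ we put
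\begin{align*}
W_{ij}^\pm(t)&:=\kappa_{ij}\Big(\la D\cA_j^\pm(z_i)\xi(z_i),\dot z_i\ra+\la\cA_j^\pm(z_i),\Omega\dot z_i\ra\Big)(t),\\
\sigma(s,s')&:=\la z_i(s)-z_j(s'),z_i(s)-z_j(s')\ra,\\
\alpha(s,s')&:=2\kappa_{ij}\la z_i(s)-z_j(s'),\xi(z_i(s))\ra\,\la\dot z_i(s),\dot z_j(s')\ra,\qquad h_{ij}:=\frac{\alpha}{\sigma_s\sigma_{s'}},
\end{align*}
where $\sigma_s,\sigma_{s'}$ are the partial derivatives of $\sigma$. Observe that, for $\rho=|\tau_{ij}^\pm(t)-t|$, the triangle inequality gives
\begin{equation}\label{between}
r_{ij}(s)\ge\rho/2\quad\text{for all $s$ between $t$ and $\tau_{ij}^\pm(t)$.}
\end{equation}

\begin{lemma}\label{Lcons}
Let $q_1,\dots,q_N\in C^2(\R;\R^3)$ have speeds at most $1/2$. Let $\mathcal I$ be an interval on which $r>0$ and \eqref{PWF} holds. Then
\[
Q_\xi(t):=\sum_i\Big\la\xi(z_i),\,\pi_i+\sum_{j\ne i}\sum_\pm\kappa_{ij}\cA_j^\pm(z_i)\Big\ra
+\sum_{i<j}\sum_\pm\Big(\pm h_{ij}(t,\tau_{ij}^\pm(t))+\int_t^{\tau_{ij}^\pm(t)}W_{ji}^\mp(s)\,ds\Big)
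\]
is constant on $\mathcal I$.
\end{lemma}

\begin{proof}
By \eqref{between} all terms are well defined. Since $\la\Omega\dot z_i,\pi_i\ra=0$, it follows from \eqref{PWF} that the derivative of the first sum is $\sum_{i\ne j}\sum_\pm W_{ij}^\pm(t)$.

Fix $i<j$ and a sign, and let $s'=\tau_{ij}^\pm(s)$ or, equivalently, $s=\tau_{ji}^\mp(s')$. At such a point $\sigma=0$, $\sigma_s=\pm|\sigma_s|$ and $\sigma_{s'}=\mp|\sigma_{s'}|$, and the denominator in \eqref{LW} equals $|\sigma_{s'}|$. Thus
\[
\kappa_{ij}\la\cA_j^\pm(z_i(s)),\dot z_i(s)\ra=\frac{g}{|\sigma_{s'}|},\qquad g:=\kappa_{ij}\la\dot z_i(s),\dot z_j(s')\ra.
\]
We replace here $z_i(s)$ by $z_i(s)+\eta\xi(z_i(s))$ and $\dot z_i(s)$ by $\dot z_i(s)+\eta\Omega\dot z_i(s)$, and we differentiate at $\eta=0$. The left-hand side gives $W_{ij}^\pm(s)$. On the right-hand side we have $\partial_\eta g=\beta:=\kappa_{ij}\la\Omega\dot z_i(s),\dot z_j(s')\ra$ and $g\,\partial_\eta\sigma=\alpha$, and the zero $s'$ of $\sigma$ moves with derivative $-\partial_\eta\sigma/\sigma_{s'}$. Hence
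\[
W_{ij}^\pm(s)=\frac{\beta-\partial_{s'}(\alpha/\sigma_{s'})}{|\sigma_{s'}|},\qquad
W_{ji}^\mp(s')=-\frac{\beta-\partial_s(\alpha/\sigma_s)}{|\sigma_s|}.
\]
The second formula follows from the first one, because $\alpha$ and $\beta$ change their sign when the particles are exchanged, by the antisymmetry of $\Omega$. We have $\dot\tau_{ij}^\pm=|\sigma_s|/|\sigma_{s'}|$, $\alpha/\sigma_s=h_{ij}\sigma_{s'}$ and $\alpha/\sigma_{s'}=h_{ij}\sigma_s$. Consequently,
\[
W_{ij}^\pm(s)+W_{ji}^\mp(s')\,\dot\tau_{ij}^\pm(s)=\frac{\sigma_{s'}\partial_sh_{ij}-\sigma_s\partial_{s'}h_{ij}}{|\sigma_{s'}|}=\mp\frac d{ds}h_{ij}(s,\tau_{ij}^\pm(s)).
\]
So the derivative of the second sum in $Q_\xi$ is $-\sum_{i<j}\sum_\pm(W_{ij}^\pm+W_{ji}^\mp)(t)$, and it cancels that of the first sum.
\end{proof}

We make the following assumption, which excludes collisions in the Coulomb problem.
\begin{itemize}
\item[\bf (H3)] Either (a) $e_ie_j>0$ for all $i\ne j$, or (b) $N=2$ and $(x_2-x_1)\times(w_2^0-w_1^0)\ne0$.
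\end{itemize}

\begin{theorem}\label{T3}
Under {\rm(H3)} there are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, problem \eqref{data}, \eqref{PWF} has a $C^2$ solution on $\R$ with
\[
r(t)\ge1/C,\qquad|\dot q_i(t)|\le C\eps,\qquad|\ddot q_i(t)|\le C\eps^2,\quad t\in\R.
\]
If, in case {\rm(b)}, the data belong to a Kepler ellipse, that is,
\begin{equation}\label{ellipse}
\frac{m_1m_2}{2(m_1+m_2)}|w_2^0-w_1^0|^2+\frac{e_1e_2}{|x_2-x_1|}<0,
\end{equation}
then also $r(t)\le C$ for all $t\in\R$.
\end{theorem}

\begin{proof}
{\bf Step 1}. Choice of the cut-offs.

For a state $(q,w)\in\R^{6N}$ with $r>0$ let
\[
\mathcal E(q,w):=\sum_i\frac{m_i}2|w_i|^2+\sum_{i<j}\frac{e_ie_j}{r_{ij}},
\]
and, if $N=2$, let $L(q,w):=(q_2-q_1)\times(w_2-w_1)$. We denote by $\mathcal E^0,L^0,r^0$ the values at the initial state $(x,w^0)$. In case (a) we put $\mathcal S:=\{\mathcal E\le\mathcal E^0+1\}$, and in case (b)
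\[
\mathcal S:=\{\mathcal E\le\mathcal E^0+1\}\cap\big(\{r\ge r^0\}\cup\{|L|\ge|L^0|/2\}\big).
\]
There are $r_0,V>0$ such that
\begin{equation}\label{S}
r\ge2r_0\quad\text{and}\quad|w_i|\le V/2\quad\text{on }\mathcal S.
\end{equation}
In case (a) this holds because all terms of $\mathcal E$ are nonnegative. In case (b) the inequality $\mathcal E\ge\frac{m_1m_2}{2(m_1+m_2)}|L|^2/r^2-|e_1e_2|/r$ bounds $r$ from below, and then $\mathcal E$ bounds the $w_i$.

Let $2V\eps\le1/2$. We choose Lipschitz functions $\theta,\chi$ with values in $[0,1]$, such that $\theta(r)=0$ for $r\le r_0/2$, $\theta(r)=1$ for $r\ge r_0$, $\chi(v)=1$ for $|v|\le V\eps$, and $\chi(v)=0$ for $|v|\ge2V\eps$. From now on, the constants $C$ and those in the symbols $O(\cdot)$ depend neither on $\eps$ nor on $t$.

\smallskip\noindent{\bf Step 2}. The system with cut-offs.

Let $\cK'$ be the set of all $q\in C^1(\R;\R^{3N})$ which satisfy \eqref{data} and $|\dot q_i|\le2V\eps$, and for which every $\dot q_i$ has Lipschitz constant at most $1$. It is nonempty, convex and compact in $C^1_{\rm loc}$. For $q\in\cK'$ we put $f_i[q]:=\theta(r)\Gamma_i[q]$, with the value $0$ where $r\le r_0/2$. By \eqref{taudot} this is a well defined element of $L^\infty(\R)$. For small $\eps$ we have, uniformly in the frozen path,
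\[
\|f_i[q]\|_\infty\le C\eps^2\le1.
\]
Let $\cT'(q):=\bar q$ be the unique solution of $\ddot{\bar q}_i=\chi(\dot{\bar q}_i)f_i[q](t)$ with the data \eqref{data}. By the choice of $\chi$, we have $\bar q\in\cK'$.

Let us show that $\cT'$ is continuous, and let $q^\ell\to q$ in $\cK'$. On a compact interval on which $r>0$, the advanced or retarded times $\tau_\ell$ of $q^\ell$ converge uniformly to the corresponding time $\tau$ of $q$, and by \eqref{taudot} so do their derivatives. The bounded functions $(\ddot q^\ell_j\circ\tau_\ell)\dot\tau_\ell$ are the derivatives of $\dot q_j^\ell\circ\tau_\ell$, which converge uniformly to $\dot q_j\circ\tau$. Hence $\ddot q^\ell_j\circ\tau_\ell\to\ddot q_j\circ\tau$ weakly$^*$ on this interval, while the coefficients in \eqref{acc} converge uniformly. On a compact interval on which $r<r_0/2$, both $f_i[q]$ and, for large $\ell$, $f_i[q^\ell]$ vanish. It follows that $f_i[q^\ell]\to f_i[q]$ weakly$^*$ in $L^\infty(\R)$. Therefore, every limit point of $\cT'(q^\ell)$ in $\cK'$ solves the equation which defines $\cT'(q)$, and so $\cT'(q^\ell)\to\cT'(q)$.

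The Schauder-Tychonoff theorem gives $q\in\cK'$ with
\begin{equation}\label{cut}
\ddot q_i=\chi(\dot q_i)\,\theta(r)\,\Gamma_i[q],\qquad|\dot q_i|\le2V\eps,\qquad|\ddot q_i|\le C\eps^2.
\end{equation}
For this fixed $q$, equation \eqref{cut} has the form $\ddot q=b+\mathcal G\ddot q$. The function $b$ is bounded and continuous. The linear operator $\mathcal G$ has norm at most $C\eps^2\le1/2$ on $L^\infty$, and it preserves continuity. Thus $\ddot q=\sum_{\ell\ge0}\mathcal G^\ell b$ is continuous, and $q\in C^2$.

\smallskip\noindent{\bf Step 3}. Energy and momentum.

Put $w_i(t):=\dot q_i(t)/\eps$, and let $\mathcal I$ be the connected component of $0$ in the open set
\[
\{t\in\R:\ r(t)>r_0,\ \max_i|w_i(t)|<V\}.
\]
On $\mathcal I$ the equations \eqref{PWF} hold, and Lemma \ref{Lcons} applies. Let $t\in\mathcal I$, and note that $\rho=|\tau_{ij}^\pm(t)-t|=r_{ij}(t)(1+O(\eps))$.

We first take $\xi=(-1,0)$. Then $\la\xi,\pi_i\ra=H_i=m_i+\frac12\eps^2m_i|w_i|^2+O(\eps^4)$, and $\la\xi,\cA_j^\pm(z_i)\ra=(1+O(\eps))/(2r_{ij})$. At the point $(t,\tau^\pm_{ij}(t))$ we have $\alpha=\pm2\kappa_{ij}\rho(1+O(\eps))$ and $\sigma_s\sigma_{s'}=-4\rho^2(1+O(\eps))$. Hence $\pm h_{ij}=-\kappa_{ij}(1+O(\eps))/(2r_{ij})$. By \eqref{between}, \eqref{cut} and the last estimate in \eqref{Abound}, each integral in $Q_\xi$ is bounded by $C\eps^2\rho\,(\eps/\rho^2+\eps^2/\rho)=O(\eps^3)$. Altogether,
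\[
Q_{(-1,0)}=\sum_im_i+\eps^2\mathcal E(q(t),w(t))+O(\eps^3),
\]
and consequently
\begin{equation}\label{energy}
\mathcal E(q(t),w(t))=\mathcal E^0+O(\eps),\quad t\in\mathcal I.
\end{equation}
In the same way, the first two estimates in \eqref{Abound} show that
\begin{equation}\label{crude}
Q_\xi=\sum_i\la\xi(z_i(t)),\pi_i(t)\ra+O(\eps^2)
\end{equation}
in each of the following situations: $\xi$ is a constant unit vector; or $N=2$, $r(t)\le r^0$, and $\xi(z)=\Omega(z-z_1(t))$ with $|\Omega|\le1$. Indeed, in both situations $\xi$ is bounded at all points which enter $Q_\xi(t)$, and $|\Omega|\rho$ is bounded. In particular, the spatial translations give
\begin{equation}\label{mom}
\sum_im_iw_i(t)=\sum_im_iw_i^0+O(\eps),\quad t\in\mathcal I.
\end{equation}

\noindent{\bf Step 4}. The internal angular momentum in case (b).

The centre of mass may drift over long times, and so we use the Pauli-Luba\'nski vector. For $\bar z=(\bar t,\bar x)\in\R^4$ we define $H\in\R$ and $P,J(\bar z),K(\bar z)\in\R^3$ by
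\[
H:=Q_{(-1,0)},\quad e\cdot P:=Q_{(0,e)},\quad e\cdot J(\bar z):=Q_{(0,\,e\times(x-\bar x))},\quad e\cdot K(\bar z):=Q_{-(e\cdot(x-\bar x),\,(t-\bar t)e)},
\]
for all $e\in\R^3$, where the subscripts are vector fields in the variable $(t,x)$. These quantities are constant on $\mathcal I$. As $Q_\xi$ is linear in $\xi$, we have $J(\bar z)=J(0)-\bar x\times P$ and $K(\bar z)=K(0)-H\bar x+\bar tP$. Therefore the vector
\[
Z:=HJ(\bar z)-K(\bar z)\times P
\]
does not depend on $\bar z$. Let $t\in\mathcal I$ with $r(t)\le r^0$. We choose $\bar z=z_1(t)$ and put $y:=q_2(t)-q_1(t)$. By \eqref{crude}, up to errors $O(\eps^2)$, the quantities $H,P,J,K$ are equal to $H_1+H_2$, $p_1+p_2$, $y\times p_2$ and $H_2y$, respectively. Since $p_i=H_i\dot q_i$, we get
\[
Z=y\times(H_1p_2-H_2p_1)+O(\eps^2)=\eps\,m_1m_2\,L(q(t),w(t))+O(\eps^2).
\]
This applies also to $t=0$. Hence
\begin{equation}\label{ang}
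L(q(t),w(t))=L^0+O(\eps)\quad\text{for all }t\in\mathcal I\text{ with }r(t)\le r^0.
\end{equation}

\noindent{\bf Step 5}. Removal of the cut-offs.

For small $\eps$, \eqref{energy} and \eqref{ang} show that $(q(t),w(t))\in\mathcal S$ for all $t\in\mathcal I$. At a finite endpoint of $\mathcal I$ we would then have $r\ge2r_0$ and $|w_i|\le V/2$ by \eqref{S}, which contradicts the definition of $\mathcal I$. Thus $\mathcal I=\R$, and $q$ is the required solution.

Finally, for $N=2$ the left-hand side of \eqref{ellipse} is the initial value of $\mathcal E-|m_1w_1+m_2w_2|^2/(2(m_1+m_2))$. By \eqref{energy} and \eqref{mom} this quantity changes only by $O(\eps)$. So, under \eqref{ellipse} and for small $\eps$, $e_1e_2/r(t)$ stays below a negative constant, and $r$ is bounded.
\end{proof}

It remains to discuss the uniqueness. When the distances are bounded, so are the delays, and we can use exponential weights as in the theory of equations with small delay of Ryabov and Driver (see Chicone \cite{Ch}).

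\begin{theorem}\label{T4}
For $0<r_0<r_1$ there is $\eps_1>0$ with the following property. If $0<\eps\le\eps_1$, then for given positions and velocities at time zero, \eqref{PWF} has at most one $C^2$ solution on $\R$ with bounded accelerations, $|\dot q_i|\le1/2$ and $r_0\le r_{ij}\le r_1$ for all $i\ne j$. In particular, for small $\eps$ the bound motions of Theorem \ref{T3} are unique in such a class.
\end{theorem}

\begin{proof}
Let $q$ be such a solution. The arguments \eqref{args} stay in a fixed compact set, on which $b_{ij}^\pm$ and $G_{ij}^\pm$ are bounded and Lipschitz. From \eqref{acc} we get $\|\ddot q\|_\infty\le C\eps^2(1+\|\ddot q\|_\infty)$, so that $\|\ddot q\|_\infty\le1$ for small $\eps$. We write \eqref{acc} again as $\ddot q=b+\mathcal G\ddot q$. By \eqref{taudot}, both $b$ and $\mathcal G$ have norm at most $C\eps^2$ with respect to the space of bounded Lipschitz functions. The Neumann series shows that $\ddot q$ has Lipschitz constant at most $1$, if $\eps$ is small.

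Let $\tilde q$ be a second solution with the same data, and put
\[
\Delta:=\sup_{t\in\R}e^{-|t|}\,|\ddot q(t)-\ddot{\tilde q}(t)|<\infty.
\]
By integration, $|q-\tilde q|(t)$ and $|\dot q-\dot{\tilde q}|(t)$ are bounded by $\Delta e^{|t|}$. Let $\tau=\tau_{ij}^\pm(t)$, and let $\tilde\tau$ be the corresponding time for $\tilde q$. Then $|\tau-t|\le2r_1$, and
\[
|\tau-\tilde\tau|\le|q_i-\tilde q_i|(t)+|q_j-\tilde q_j|(\tau)+\tfrac12|\tau-\tilde\tau|.
\]
Hence $|\tau-\tilde\tau|\le C\Delta e^{|t|}$. Since $\tilde q_j$ and its first two derivatives have Lipschitz constant at most $1$, it follows that
\[
|q_j^{(\ell)}(\tau)-\tilde q_j^{(\ell)}(\tilde\tau)|\le C\Delta e^{|t|},\quad\ell=0,1,2.
\]
Subtracting the equations \eqref{acc} for $q$ and $\tilde q$, we obtain $\Delta\le C\eps^2\Delta$. For small $\eps$ this yields $\Delta=0$, and $q=\tilde q$.
\end{proof}

\begin{thebibliography}{99}

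\bibitem{B} G.~Bauer. Ein Existenzsatz f\"ur die Wheeler-Feynman-Elektrodynamik. Herbert Utz Verlag, M\"unchen, 1997.

\bibitem{BDD} G.~Bauer, D.-A.~Deckert, D.~D\"urr. On the existence of dynamics in Wheeler-Feynman electromagnetism. \emph{Z. Angew. Math. Phys.}, 64, 1087-1124, 2013.

\bibitem{BDDH} G.~Bauer, D.-A.~Deckert, D.~D\"urr, G.~Hinrichs. Global solutions to the electrodynamic two-body problem on a straight line. \emph{Z. Angew. Math. Phys.}, 68, 2017.

\bibitem{BLLX} R.~Buckdahn, J.~Li, J.~Li, C.~Xing. Path-depending controlled mean-field coupled forward-backward SDEs. The associated stochastic maximum principle. arXiv preprint, July 2023.

\bibitem{Ca} S.~Calogero. Global small solutions of the Vlasov-Maxwell system in the absence of incoming radiation. \emph{Indiana Univ. Math. J.}, 53, 1331-1363, 2004.

\bibitem{Ch} C.~Chicone. Inertial and slow manifolds for delay equations with small delays. \emph{J. Differential Equations}, 190, 364-406, 2003.

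\bibitem{DH} D.-A.~Deckert, G.~Hinrichs. Electrodynamic two-body problem for prescribed initial data on a straight line. \emph{J. Differential Equations}, 260, 6900-6929, 2016.

\bibitem{DS} J.W.~Dettman, A.~Schild. Conservation theorems in modified electrodynamics. \emph{Phys. Rev.}, 95, 1057-1060, 1954.

\bibitem{Dr} R.D.~Driver. Can the future influence the present? \emph{Phys. Rev. D}, 19, 1098-1107, 1979.

\bibitem{F} A.D.~Fokker. Ein invarianter Variationssatz f\"ur die Bewegung mehrerer elektrischer Massenteilchen. \emph{Z. Phys.}, 58, 386-393, 1929.

\bibitem{GS} R.T.~Glassey, W.A.~Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Rational Mech. Anal.}, 92, 59-90, 1986.

\bibitem{P} C.~Pallard. On the boundedness of the momentum support of solutions to the relativistic Vlasov-Maxwell system. \emph{Indiana Univ. Math. J.}, 54, 1395-1409, 2005.

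\bibitem{Sch} A.~Schild. Electromagnetic two-body problem. \emph{Phys. Rev.}, 131, 2762-2766, 1963.

\bibitem{Sp} H.~Spohn. Dynamics of Charged Particles and Their Radiation Field. Cambridge University Press, 2004.

\bibitem{Sy} J.L.~Synge. On the electromagnetic two-body problem. \emph{Proc. Roy. Soc. London Ser. A}, 177, 118-139, 1940.

\bibitem{WF} J.A.~Wheeler, R.P.~Feynman. Classical electrodynamics in terms of direct interparticle action. \emph{Rev. Mod. Phys.}, 21, 425-433, 1949.

\bibitem{YGL} J.~Yang, J.~Gimeno, R.~de la Llave. Persistence and smooth dependence on parameters of periodic orbits in functional differential equations close to an ODE or an evolutionary PDE. \emph{J. Differential Equations}, 338, 76-127, 2022.

\end{thebibliography}
\end{document}
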